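\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\tS}{\widetilde{\mathcal S}}

\begin{document}

\title{Signals from infinity: a short construction\\
of the infinite signal-recovery system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg and T\'oth constructed a process on the half-line in which
nodes switch on after independent exponential times, and an infinite
string of on-nodes is switched off the moment it forms. We give a short
proof of their theorem, under the same hypothesis.

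The proof rests on one estimate for finite systems: the mean time since a
signal last crossed the system is at most the mean time the nodes need to
recover when left undisturbed. We obtain it by wrapping time around a
circle. Compactness then yields the infinite system.
\end{abstract}

\section{Introduction}

Place nodes $1,\dots,n$ on a line. Each is either off (state $0$) or on
(state $1$), and at time $0$ all are off. Node $i$, when off,
\emph{recovers} (turns on) at rate $\rho_i>0$. At prescribed \emph{input
times} a signal enters at node $n$ and runs leftwards in zero time. It
turns off the on-nodes it meets and dies at the first node that is already
off. A node that is turned off is said to \emph{receive} the signal. One
may also think of the on-nodes as trees and of the signals as fires.

This model is due to van den Berg and T\'oth \cite{BT}. Prompted by a
question of Aldous \cite{A}, they showed that it has a version with
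infinitely many nodes, in which the signals come from infinity, provided
that the rates grow fast enough.

Their proof begins with a recursion for the Laplace transforms of the
times between receptions. Solving it shows that the laws of these times
are symmetric in the rates. The symmetry is used, by inserting an
auxiliary slow node and moving it to the other end of the line, to prove
monotonicity in the volume, tightness, and density of the signals. A
continuity lemma and Kolmogorov's extension theorem then produce the limit.

We use periodic input instead, and replace the transforms, the symmetry
and the three comparison arguments by a single identity, proved by
rotating time. This is Lemma~\ref{age} in Section~2. The theorem is stated
in Section~3, where we also discuss earlier work, and it is proved in
Section~4. No result of \cite{BT} is used.

\section{The finite system}

For locally finite sets $P,S\subset\R$, with $S$ unbounded above, let
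\[
P\triangleright S=\bigl\{\min\bigl(S\cap[p,\infty)\bigr):p\in P\bigr\},
\]
and let $P\triangleright\emptyset=\emptyset$. In words, every point of $P$
is moved forward until it meets $S$. The result is a subset of $S$, and
the operation commutes with translations.

Give the nodes independent \emph{clocks} $\cP^1,\dots,\cP^n$, where
$\cP^i$ is a Poisson process of rate $\rho_i$ on $(0,\infty)$. An off-node
recovers when its clock rings. Let the input times be the multiples of
some $h>0$. A ring at node $i$ leaves that node on until the next signal
arrives from its right. So the sets $\cS^i$ of reception times are given by
\begin{equation}\label{rec}
\cS^{n+1}=h\Z,\qquad
\cS^i=\cP^i\triangleright\cS^{i+1}\quad(i=n,\dots,1),
\end{equation}
which we take as the definition of the finite system. Put
\[
L^i(t)=\max\bigl((\cS^i\cup\{0\})\cap[0,t]\bigr),\qquad
M^i=\max_{i\le j\le n}\,\min\cP^j .
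\]
Thus $t-L^i(t)$ is the time since the last reception at node $i$ (or since
the start), and $M^i$ is the time by which all the clocks $i,\dots,n$ have
rung.

\begin{lemma}\label{age}
For $1\le i\le n$ and $t\in\{h,2h,\dots\}$,
\[
\E\bigl(t-L^i(t)\bigr)=h\sum_{m=1}^{t/h}\Prob(M^i>mh)\le\E(M^i).
\]
\end{lemma}

\begin{proof}
By rescaling time we may take $h=1$. For $S\subset\Z$, let $g_r(S)$ be the
distance from $r$ to the preceding point of $S$ if $r\in S$, and let
$g_r(S)=0$ if $r\notin S$. Then
$L^i(m)-L^i(m-1)=g_m(\cS^i\cup\{0\})$, so it suffices to prove
\begin{equation}\label{gap}
\E\,g_m(\cS^i\cup\{0\})=\Prob(M^i\le m),\qquad m=1,2,\dots
\end{equation}

Fix $m$. Replace each clock by its periodic version
$\tP^j=(\cP^j\cap(0,m])+m\Z$, and let $\tS^j$ be the sets that
(\ref{rec}) produces from these clocks. The set $\tS^i\subset\Z$ has
period $m$, and it is nonempty exactly when $\tP^i,\dots,\tP^n$ are all
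nonempty, that is, when $M^i\le m$. The gaps of a nonempty periodic set
add up, over one period, to that period. Hence
\[
\sum_{r=1}^m g_r(\tS^i)=m\,\mathbf 1_{\{M^i\le m\}} .
\]
The periodic clocks are independent homogeneous Poisson processes on the
circle $\R/m\Z$, so the law of $\tS^i$ is invariant under integer
translations. The $m$ terms on the left therefore have the same mean, and
$\E\,g_m(\tS^i)=\Prob(M^i\le m)$.

To return to the original clocks, we show by downward induction on $j$ that
\begin{equation}\label{agree}
m\in\cS^j\cup\tS^j\quad\Longrightarrow\quad
\cS^j\cap(0,m]=\tS^j\cap(0,m].
\end{equation}
This is trivial for $j=n+1$. Let $j\le n$ and $m\in\cS^j\cup\tS^j$. Then
$m\in\cS^{j+1}\cup\tS^{j+1}$, so these two sets agree on $(0,m]$ and both
contain $m$. By periodicity $0\in\tS^{j+1}$, so no ring of $\tP^j$ in
$(-\infty,0]$ is moved past $0$. In both systems, then, only the rings in
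$(0,m]$ can be moved into $(0,m]$. These rings are the same in the two
systems and are moved to the same points. This proves (\ref{agree}).

By (\ref{agree}), either $m$ lies in neither of the sets $\cS^i\cup\{0\}$
and $\tS^i$, or these sets agree on $[0,m]$ and contain both $0$ and $m$.
In each case $g_m(\cS^i\cup\{0\})=g_m(\tS^i)$, and (\ref{gap}) follows.
\end{proof}

If node $i$ receives no signal during $[a,b]$, then $b-L^i(b)\ge b-a$. So
Markov's inequality gives
\begin{equation}\label{hole}
\Prob\bigl(\cS^i\cap[a,b]=\emptyset\bigr)\le\frac{\E(M^i)}{b-a},
\qquad 0<a<b,\quad b\in h\Z .
\end{equation}
This is the only estimate we shall need.

\medskip\noindent
{\sl Remark:} Averaging over cyclic shifts is a classical device, familiar
from the cycle lemma of Dvoretzky and Motzkin \cite{DM} and from Spitzer's
combinatorial lemma \cite{S}. For equal rates and Poisson input, the
equilibrium counterpart of Lemma~\ref{age} (the mean time since the last
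reception is a harmonic number) can be read off from the moment formulas
that Volkov \cite{V} derives from the transform recursion.

\section{The infinite-volume model}

Now let the nodes be indexed by $\N=\{1,2,\dots\}$, and assume that
\begin{equation}\label{cond}
\sum_{i=1}^\infty e^{-\rho_i t}<\infty\qquad\text{for every }t>0 .
\end{equation}
Without signals, all but finitely many nodes would then be on at any
positive time. We want a dynamics in which every infinite string of
on-nodes is turned off as soon as it appears.

\begin{theorem}[van den Berg and T\'oth \cite{BT}]\label{main}
Suppose that the positive numbers $\rho_1,\rho_2,\dots$ satisfy
(\ref{cond}). Then some probability space carries processes
$X_i:\R_+\to\{0,1\}$, $i\in\N$, for which (c) holds and the other five
statements below hold almost surely.
\begin{enumerate}[(a)]
\item $X_i(0)=0$ for every $i$.
\item Every path $X_i$ is right-continuous and has left limits.
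\item The lengths $T^i_k$ $(i,k\in\N)$ of the successive intervals on
which $X_i=0$ form an independent family, and $T^i_k$ is exponential with
mean $1/\rho_i$.
\item Whenever $X_k(t^-)=1$, we have $X_k(t)=0$ if and only if
$X_l(t^-)=1$ for all $l\ge k$.
\item For every $t$ and $k$ there is an $l\ge k$ with $X_l(t)=0$.
\item Every nonempty open interval in $\R_+$ contains a time at which some
$X_i$ jumps from $1$ to $0$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}

\smallskip\noindent
(i) Existence is a real issue for rules of this kind. An example of
J\'arai, reported in \cite{BT}, shows that under (\ref{cond}) the
half-line carries no analogue of the frozen percolation process of
\cite{A}. For our model, the danger in a limit of finite systems is that
the signals are lost at infinity, so that an infinite string stays on for
a positive time. Adding up the delays node by node excludes this only when
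$\sum_i1/\rho_i<\infty$. Lemma~\ref{age} replaces the sum of the recovery
times by their maximum, and this is what (\ref{cond}) controls.

\smallskip\noindent
(ii) The finite system has been studied further as a forest fire with
ignition at one end. Volkov \cite{V} found a Dickman limit law for the
time between fires. Comets, Menshikov and Volkov \cite{CMV} considered
inhomogeneous rates, where they rely on the symmetry proved in \cite{BT},
as well as long-range burning. We know of no earlier proof of
Theorem~\ref{main} other than the original one.

\smallskip\noindent
(iii) Two ingredients below are borrowed. Building an infinite-volume
forest fire as a subsequential weak limit is the method of D\"urre
\cite{D}. The deduction of (d) and (e) from the density of the signals
follows the idea of Lemma~6 in \cite{BT}. The argument of \cite{BT} also
gives convergence of its finite systems without passing to a subsequence.
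That is not part of Theorem~\ref{main}, and we address neither it nor
uniqueness.

\section{Proof of Theorem 1}

We first construct the clocks and the reception times, and then read off
the processes $X_i$.

\begin{lemma}\label{limit}
Under (\ref{cond}) there are random, locally finite, unbounded sets
$\cP^i,\cS^i\subset(0,\infty)$, $i\in\N$, with the following properties.
\begin{enumerate}[(A)]
\item $\cP^i$ is a Poisson process of rate $\rho_i$, independent of
$\cG_i=\sigma(\cP^j,\cS^j:j>i)$.
\item Almost surely, $\bigcup_i\cS^i$ is dense in $\R_+$.
\item Almost surely, $\cP^i\cap\cS^{i+1}=\emptyset$ and
$\cS^i=\cP^i\triangleright\cS^{i+1}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the union bound, every finite system with $n\ge i$ nodes satisfies
\[
\E(M^i)\le\beta_i:=
\int_0^\infty\min\Bigl(1,\sum_{j\ge i}e^{-\rho_jt}\Bigr)\,dt .
\]
Condition (\ref{cond}) implies $\rho_*:=\inf_j\rho_j>0$, and for $t\ge1$
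the integrand is at most $e^{-\rho_*(t-1)}\sum_je^{-\rho_j}$. So
$\beta_i<\infty$, and $\beta_i\to0$ by (\ref{cond}) and dominated
convergence.

Take a clock for every $i\in\N$, and consider the system (\ref{rec}) with
$n$ nodes and $h=1/n!$. Write $\cS^i(n)$ for its reception sets and
$p^i_k(n)$ for the $k$th ring of clock $i$. Let
\[
q^i_k(n)=\min\bigl(\cS^{i+1}(n)\cap[p^i_k(n),\infty)\bigr)\quad(i\le n),
\qquad q^i_k(n)=\infty\quad(i>n).
\]
For $i\le n$, the nondecreasing sequence $(q^i_k(n))_{k\ge1}$ lists
$\cS^i(n)$, possibly with repetitions.

The array $(p^i_k(n),q^i_k(n))_{i,k\in\N}$ takes values in the compact
metrizable space $([0,\infty]^2)^{\N\times\N}$. On such a space every
sequence of laws has a weakly convergent subsequence, and weak convergence
can be realized as almost sure convergence (the theorems of Prokhorov and
Skorokhod, \cite[Theorems 5.1 and 6.7]{B}). So we may restrict $n$ to a
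subsequence and couple the systems so that, almost surely,
\[
p^i_k(n)\to p^i_k,\qquad q^i_k(n)\to q^i_k\qquad\text{for all }i,k\in\N .
\]
Let $\cP^i=\{p^i_k:k\ge1\}$ and $\cS^i=\{q^i_k:k\ge1\}\setminus\{\infty\}$.
For convenience put $q^i_0=q^i_0(n)=0$.

\smallskip
(A) The sequence $(p^i_k(n))_k$ has the same law for all $n$, and it is
independent of the entries with upper index greater than $i$. A weak limit
of product laws is the product of the limits, so (A) holds. The
inequalities $p^i_k\le q^i_k\le q^i_{k+1}$ also pass to the limit. Hence
$q^i_k\to\infty$ as $k\to\infty$, and $\cS^i$ is a locally finite subset
of $(0,\infty)$.

\smallskip
(B) Let $0<a<b$ be rational. If $\cS^i$ misses $[a,b]$, then
$q^i_{l-1}<a<b<q^i_l$ for some $l\ge1$. These strict inequalities also
hold in the $n$th system for all large $n$, and then $\cS^i(n)$ misses
$[a,b]$. Since $b$ is a multiple of $1/n!$ for large $n$, Fatou's lemma
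and (\ref{hole}) give
\[
\Prob\bigl(\cS^i\cap[a,b]=\emptyset\bigr)\le\frac{\beta_i}{b-a}.
\]
Letting $i\to\infty$ proves (B). Letting $b\to\infty$ instead shows that
each $\cS^i$ is almost surely unbounded. In particular, all the $q^i_k$
are finite.

\smallskip
(C) The variable $p^i_k$ has a density and is independent of the countable
set $\cS^{i+1}$, so almost surely it lies outside that set. Thus
$q^{i+1}_{l-1}<p^i_k<q^{i+1}_l$ for some $l\ge1$. For large $n$ the same
inequalities hold in the $n$th system, where they force
$q^i_k(n)=q^{i+1}_l(n)$. In the limit,
$q^i_k=q^{i+1}_l=\min(\cS^{i+1}\cap[p^i_k,\infty))$, which proves (C).
\end{proof}

Discard the exceptional null sets in Lemma~\ref{limit}. Put $S^i_0=0$ and,
for $k\ge1$,
\[
R^i_k=\min\bigl(\cP^i\cap(S^i_{k-1},\infty)\bigr),\qquad
S^i_k=\min\bigl(\cS^{i+1}\cap(R^i_k,\infty)\bigr).
\]
Then $0<R^i_1<S^i_1<R^i_2<\cdots$, and these times are finite and tend to
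infinity. Define
\[
X_i(t)=1\ \text{ if } t\in\bigcup_{k\ge1}[R^i_k,S^i_k),\qquad
X_i(t)=0\ \text{ otherwise.}
\]
As $\cP^i$ avoids $\cS^{i+1}$, every ring of $\cP^i$ lies in one of the
intervals $[R^i_k,S^i_k)$ and is moved to its right endpoint. So (C) gives
$\cS^i=\{S^i_k:k\ge1\}\subset\cS^{i+1}$. Moreover, $S^i_k$ is the only
point of $\cS^{i+1}$ in $(R^i_k,S^i_k]$. Therefore, for $t>0$,
\begin{equation}\label{local}
\begin{aligned}
t\in\cS^i&\iff X_i(t^-)=1\text{ and }X_i(t)=0\\
&\iff X_i(t^-)=1\text{ and }t\in\cS^{i+1}.
\end{aligned}
\end{equation}
Properties (a) and (b) hold by construction, and (f) follows from (B). We
check the remaining three.

\smallskip
(c) Condition on $\cG_i$. This fixes $\cS^{i+1}$, while by (A) $\cP^i$
remains a Poisson process of rate $\rho_i$. Each $S^i_{k-1}$ is now a
finite stopping time for $\cP^i$, and $T^i_1,\dots,T^i_{k-1}$ are
determined by the rings up to that time. By the strong Markov property,
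$T^i_k=R^i_k-S^i_{k-1}$ is exponential with mean $1/\rho_i$ and
independent of these variables. So $(T^i_k)_k$ is an i.i.d.\ exponential
sequence independent of $\cG_i$. Since all the $T^j_k$ with $j>i$ are
$\cG_i$-measurable, the whole family is independent.

\smallskip
(e) Suppose that $X_l(t)=1$ for all $l\ge k$, and let $u_l$ be the first
point of $\cS^l$ after $t$. For $l\ge k$, the time $t$ lies in some
interval $[R^l_m,S^l_m)$, and hence $u_l=S^l_m=u_{l+1}$. So the interval
$(t,u_k)$ misses every $\cS^l$ with $l\ge k$. As the sets $\cS^l$ increase
with $l$, this contradicts (B).

\smallskip
(d) Let $X_k(t^-)=1$. If $X_k(t)=0$, then $t\in\cS^k\subset\cS^l$ for all
$l\ge k$, so $X_l(t^-)=1$ for all $l\ge k$ by (\ref{local}). Conversely,
suppose that $X_l(t^-)=1$ for all $l\ge k$. By (e), $X_m(t)=0$ for some
$m\ge k$, so $t\in\cS^m$. Applying (\ref{local}) with $i=m-1,\dots,k$ gives
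$t\in\cS^k$, and hence $X_k(t)=0$.

\smallskip
This proves Theorem~\ref{main}. \qed

\begin{thebibliography}{9}

\bibitem{A}
Aldous, D. (2000),
The percolation process on a tree where infinite clusters are frozen.
{\sl Math. Proc. Cambridge Philos. Soc.} {\bf 128}, 465--477.

\bibitem{BT}
van den Berg, J., T\'oth, B. (2001),
A signal-recovery system: asymptotic properties, and construction of an
infinite-volume process.
{\sl Stochastic Process. Appl.} {\bf 96}, 177--190.
Numbering refers to the preprint, arXiv:math/0012237.

\bibitem{B}
Billingsley, P. (1999),
{\sl Convergence of Probability Measures}, 2nd edition. Wiley.

\bibitem{CMV}
Comets, F., Menshikov, M., Volkov, S. (2019),
Generalizations of forest fires with ignition at the origin.
arXiv:1910.00212.

\bibitem{D}
D\"urre, M. (2006),
Existence of multi-dimensional infinite volume self-organized critical
forest-fire models.
{\sl Electron. J. Probab.} {\bf 11}, 513--539.

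\bibitem{DM}
Dvoretzky, A., Motzkin, Th. (1947),
A problem of arrangements.
{\sl Duke Math. J.} {\bf 14}, 305--313.

\bibitem{S}
Spitzer, F. (1956),
A combinatorial lemma and its application to probability theory.
{\sl Trans. Amer. Math. Soc.} {\bf 82}, 323--339.

\bibitem{V}
Volkov, S. (2009),
Forest fires on $\Z_+$ with ignition only at $0$.
arXiv:0907.1821.

\end{thebibliography}
\end{document}
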